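\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\poly}{poly}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathcal I}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathcal N}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Ppoly}{\mathrm{P}/\mathrm{poly}}
\newcommand{\Yes}{\mathrm{Yes}}
\newcommand{\No}{\mathrm{No}}
\numberwithin{equation}{section}
\title{Constant-Probability Witness Isolation:\\ A Short Hybrid Proof of the Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
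\begin{document}
\maketitle

\begin{abstract}
Ben Daniel proved that $\NP\subseteq\Ppoly$ follows from any efficient
procedure that prunes a circuit to one satisfying assignment with constant
probability, even if success is promised only on affine inputs with boundedly
many witnesses. We give a short proof. For description length $L$ and any
$s=O(\log L)$, it derives the collapse from success $2/(s+2)+1/\poly(L)$ on
affine inputs of dimension at most $s$. This contains both his constant and his
inverse-logarithmic theorem. It halves the witness bound in the first and allows
any positive leading constant in the second.

If $\NP\not\subseteq\Ppoly$, the minimax theorem supplies indistinguishable
distributions of uniquely satisfiable and unsatisfiable circuits. We combine
$s$ pairs of such circuits and replace the unsatisfiable ones by satisfiable
ones, one at a time. Each replacement raises the probability that the pruned
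circuit is satisfiable by almost half the success guarantee. After $s$
replacements that probability would exceed one.
\end{abstract}
\vspace{6pt}
\noindent\textbf{Keywords:} witness isolation; affine spaces; minimax theorem;
hybrid argument.

\section{Introduction}
\label{sec:intro}
To isolate a witness of a Boolean circuit $H$ is to produce a second circuit
that accepts one satisfying assignment of $H$ and nothing else. The hashing
procedure of Valiant and Vazirani~\cite{VV86} does this with probability
$\Omega(1/n)$ on $n$ variables. Dell, Kabanets, van Melkebeek, and Watanabe
(DKMW)~\cite{DKMW13} proved that an efficient procedure cannot do noticeably
better than $2/3$ unless $\NP\subseteq\Ppoly$. Ben Daniel~\cite{BD26a} replaced
$2/3$ by an arbitrary positive constant. His theorem needs success only on
\emph{affine inputs}, the circuits whose satisfying set is a nonempty affine
subspace over $\F_2$.

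This paper gives a simpler proof of that theorem in the same model. We write
$L$ for the length of a circuit's description and $n$ for its number of
variables.

\subsection{Constant and inverse-logarithmic success}
\begin{theorem}[Constant success]
\label{thm:constant}
Let $0<\epsilon\le1$ be fixed. Suppose that, for all large $L$, some randomized
nonuniform polynomial-size pruning transformation succeeds with probability at
least $\epsilon$ on the affine inputs with at most
$2^{\lfloor2/\epsilon\rfloor-1}$ witnesses. Then $\NP\subseteq\Ppoly$.
Conversely, if $\NP\subseteq\Ppoly$, then some such transformation succeeds with
probability one on all satisfiable inputs.
\end{theorem}

This implies~\cite[Theorem~1.1]{BD26a}, which assumes success for up to
$2^{\lfloor2/\epsilon\rfloor}$ witnesses.

\begin{theorem}[Inverse-logarithmic success]
\label{thm:log}
Let $\gamma>0$ be fixed. Suppose that, for all large $L$, some randomized
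nonuniform polynomial-size pruning transformation succeeds with probability at
least $\gamma/\log L$ on the affine inputs with at most $L^{2/\gamma}$
witnesses. Then $\NP\subseteq\Ppoly$.
\end{theorem}

The case $\gamma=6$ is~\cite[Theorem~1.2]{BD26a} with $6$ in place of $10$.
Arbitrarily small leading constants were left open there. Both of our theorems
are instances of Theorem~\ref{thm:hybrid}.

\paragraph{Proof overview.}
Take $s$ pairs of circuits and ask for a witness of one circuit from each pair.
Call a pair \emph{open} if both members are uniquely satisfiable, and
\emph{closed} if one member is uniquely satisfiable and the other is
unsatisfiable. With $k$ open and $s-k$ closed pairs, the solutions form an affine
space of dimension $k$. Let $a_k$ be the probability that at least one solution
survives pruning, and let $p$ be the success guarantee.

Choose a random side of an open pair. A lone survivor lies on the other side
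half the time, so the chosen side contains a survivor with probability at most
$a_k-p/2$. This event can be tested without a witness for the other side. If
unique satisfiability is hard, its probability therefore barely changes when the
other side is made unsatisfiable. But then the pair is closed, and the
probability is $a_{k-1}$. Thus $a_k$ exceeds $a_{k-1}$ by almost $p/2$. Since
$a_0\ge p$ and $a_s\le1$, the guarantee $p$ cannot be noticeably above
$2/(s+2)$.

\paragraph{The remaining range.}
Our test evaluates the pruned circuit at up to $2^s$ points, so it is efficient
for $s=O(\log L)$. For general output circuits we prove nothing about success
$o(1/\log L)$.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and proves two standard facts about
unique satisfiability. Section~\ref{sec:hybrid} proves
Theorems~\ref{thm:constant} and~\ref{thm:log}. Section~\ref{sec:sharp}, which
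those proofs do not use, treats sharpness and two variations.
Section~\ref{sec:related} discusses earlier work and the origin of each
ingredient.

\section{Preliminaries}
\label{sec:prelim}
Logarithms are binary. We use three classical results.
\begin{itemize}
\item \emph{Valiant--Vazirani}~\cite{VV86}. A randomized polynomial-time
algorithm maps unsatisfiable circuits to unsatisfiable circuits, and maps each
satisfiable circuit on $n$ variables to a uniquely satisfiable one with
probability $\Omega(1/n)$.
\item \emph{Minimax}~\cite{vN28}. For a finite zero-sum game and a real $\delta$,
either the minimizer has a mixed strategy with expected payoff at most $\delta$
against every reply, or the maximizer has one with expected payoff above
$\delta$ against every reply.
\item \emph{Hoeffding}~\cite{Hoe63}. A sum of $m$ independent $[-1,1]$-valued
variables, each of mean at least $\delta>0$, is nonpositive with probability at
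most $e^{-m\delta^2/2}$.
\end{itemize}

\subsection{Circuits and pruning}
Circuits have bounded fan-in and a standard encoding. A description of length
$\ell$ has at most $\ell$ variables and $O(\ell)$ gates. A circuit with $g$ gates
and variables has a description of length $O(g\log g)$, which can be padded to
any greater length. The set of satisfying assignments, or \emph{witnesses}, of
$H$ is $\Sol(H)$.

\begin{definition}[Pruning and success]
A \emph{randomized nonuniform polynomial-size pruning transformation} is a family
$\I=(\I_L)_L$ of circuits of size $\poly(L)$. From a length-$L$ description $H$
and a uniform seed $\rho$, it computes the description of a circuit $\I(H;\rho)$
on the variables of $H$, and always $\Sol(\I(H;\rho))\subseteq\Sol(H)$. It
\emph{succeeds} when $|\Sol(\I(H;\rho))|=1$.
\end{definition}

\subsection{Hard distributions for unique satisfiability}
Let $\Yes_\ell$ and $\No_\ell$ be the sets of length-$\ell$ descriptions with
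exactly one witness and with none. Both are nonempty for large $\ell$. Neither
of the next two lemmas involves $\I$.

\begin{lemma}[Unique instances suffice]
\label{lem:unique}
If circuits of size $\poly(\ell)$ accept $\Yes_\ell$ and reject $\No_\ell$ for
all large $\ell$, then $\NP\subseteq\Ppoly$.
\end{lemma}
\begin{proof}
Given a circuit of description length $m$, run the Valiant--Vazirani algorithm
$O(m^2)$ times, pad the outputs to a common length, and accept if the assumed
circuit accepts one of them. An unsatisfiable input is always rejected. A
satisfiable input is rejected with probability below $2^{-m}$. Hence one choice
of coins is correct for all inputs of length $m$, and we hardwire it.
\end{proof}

\begin{lemma}[Indistinguishable distributions]
\label{lem:hard}
Assume $\NP\not\subseteq\Ppoly$, and fix an integer $r\ge1$. For infinitely many
$\ell$ there are distributions $\Y$ on $\Yes_\ell$ and $\N$ on $\No_\ell$ such
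that every circuit $A$ of size at most $\ell^r$ satisfies
\[
 \Pr_{z\sim\N}[A(z)=1]\le\Pr_{y\sim\Y}[A(y)=1]+\ell^{-r}.
\]
\end{lemma}
\begin{proof}
Let the maximizer choose $A$, let the minimizer choose
$(y,z)\in\Yes_\ell\times\No_\ell$, and let the payoff be $A(z)-A(y)$. If some
mixed strategy of the minimizer holds the payoff to $\ell^{-r}$, take its two
marginals as $\Y$ and $\N$.

Otherwise, by minimax, some distribution on circuits has expected payoff above
$\ell^{-r}$ against every pair. Draw $m=4\ell^{2r+1}$ independent circuits
$A_1,\ldots,A_m$ from it. By Hoeffding's inequality, a given pair violates
$\sum_jA_j(z)>\sum_jA_j(y)$ with probability at most $e^{-2\ell}$. There are at
most $4^\ell<e^{2\ell}$ pairs, so for some draw no pair violates it. Comparing
$\sum_jA_j$ with a fixed integer then separates $\Yes_\ell$ from $\No_\ell$ in
size $\ell^{O(r)}$. By Lemma~\ref{lem:unique}, this cannot happen for all large
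$\ell$.
\end{proof}

\section{Paired gadgets and the hybrid argument}
\label{sec:hybrid}

\subsection{The paired gadget}
We view each length-$\ell$ description as a circuit on exactly $\ell$ variables
by requiring the surplus variables to be zero. The witness of $E\in\Yes_\ell$ is
written $w(E)$.

\begin{definition}[Paired gadget]
Given $s$ pairs $(E_{i,0},E_{i,1})$ of members of $\Yes_\ell\cup\No_\ell$, let
\[
 H(t_1,x_1,\ldots,t_s,x_s)=\bigwedge_{i=1}^s
 \Bigl(\bigl(\neg t_i\wedge E_{i,0}(x_i)\bigr)\vee
       \bigl(t_i\wedge E_{i,1}(x_i)\bigr)\Bigr),
\]
where $t_i\in\{0,1\}$ and $x_i\in\{0,1\}^\ell$.
\end{definition}

The description of $H$ is computed from the $2s$ given descriptions in
polynomial time. It has length $O(s\ell\log(s\ell))$. The conjuncts share no
variables, so
\begin{equation}
 \Sol(H)=S_1\times\cdots\times S_s,\qquad
 S_i=\{(u,w(E_{i,u})):u\in\{0,1\},\ E_{i,u}\in\Yes_\ell\}.
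 \label{eq:product}
\end{equation}
Over $\F_2$, any set of one or two points is affine, and so is a product of
affine sets. Thus $H$ is an affine input whenever each pair has a member in
$\Yes_\ell$.

\subsection{The hybrid collapse theorem}
\begin{theorem}[Hybrid collapse]
\label{thm:hybrid}
Let $c\ge1$ be a constant and let $\I$ be a randomized nonuniform
polynomial-size pruning transformation. Suppose that for every large $L$ there is
an integer $1\le s\le c\log L$ such that $\I$ succeeds with probability at least
\[
 p=\frac2{s+2}+L^{-c}
\]
on all length-$L$ affine inputs with at most $2^s$ witnesses. Then
$\NP\subseteq\Ppoly$.
\end{theorem}
\begin{proof}
Assume $\NP\not\subseteq\Ppoly$. Let $r\ge2c+1$ be a large integer, depending
only on $\I$ and $c$, and take a large $\ell$ and distributions $\Y,\N$ from
Lemma~\ref{lem:hard}. Put $L=\ell^2$ and $\delta=\ell^{-r}\le L^{-c}/2$, and let
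$s,p$ be the parameters for length $L$. Gadgets with $s$ pairs have length
$O(\ell\log^2\ell)$, and we pad all of them to length $L$.

For $0\le k\le s$, \emph{experiment $k$} is the following. Choose uniform bits
$b_1,\ldots,b_s$ and a seed $\rho$. Then draw the $2s$ circuits independently:
\[
 E_{i,u}\sim\N\quad\text{if $i>k$ and $u\ne b_i$},\qquad
 E_{i,u}\sim\Y\quad\text{otherwise}.
\]
Form their gadget $H$ and put $D=\Sol(\I(H;\rho))$. Write $\Pr_k$ for
probability in this experiment, and let
\[
 a_k=\Pr\nolimits_k[D\ne\emptyset].
\]
By~\eqref{eq:product}, $H$ is an affine input with $2^k$ witnesses, so
$\Pr_k[|D|=1]\ge p$. In particular, $a_0\ge p$.

Fix $1\le k\le s$, and let $B$ be the event that $D$ contains a point with
$t_k=b_k$. We estimate its probability in experiments $k-1$ and $k$.

\smallskip\noindent\emph{Pair $k$ closed.}
In experiment $k-1$, every witness of $H$ has $t_k=b_k$. Since
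$D\subseteq\Sol(H)$,
\begin{equation}
 \Pr\nolimits_{k-1}[B]=a_{k-1}.
 \label{eq:closed}
\end{equation}

\noindent\emph{Pair $k$ open.}
In experiment $k$, both members of pair $k$ are drawn from $\Y$, so $b_k$ is
independent of $H$ and $\rho$, and hence of $D$. Given that $D$ is a singleton,
$B$ has probability $1/2$. Therefore
\begin{equation}
 \Pr\nolimits_k[B]\le a_k-\tfrac12\Pr\nolimits_k[|D|=1]\le a_k-p/2.
 \label{eq:open}
\end{equation}

\noindent\emph{Comparing the two.}
The experiments differ only in the circuit $y=E_{k,1-b_k}$, which is drawn from
$\N$ in experiment $k-1$ and from $\Y$ in experiment $k$. Condition on the bits,
the seed, and the other $2s-1$ circuits. By~\eqref{eq:product}, the witnesses of
$H$ with $t_k=b_k$ form a set $W$ of $2^{k-1}$ points that does not depend on
$y$. By pruning, $B$ occurs exactly when $\I(H;\rho)$ accepts a point of $W$.

Hardwire $W$ and the conditioned values into a circuit $A$ that, on input $y$,
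writes down $H$, computes $\I(H;\rho)$, and evaluates it on $W$. Then $A$ decides
$B$. Its size is $2^s\poly(L)\le L^c\poly(L)$, and we choose $r$ so that this is
at most $\ell^r$. Applying Lemma~\ref{lem:hard} to $A$ and averaging over the
conditioned values gives
\begin{equation}
 \Pr\nolimits_{k-1}[B]\le\Pr\nolimits_k[B]+\delta.
 \label{eq:switch}
\end{equation}

Together, \eqref{eq:closed}--\eqref{eq:switch} say that
$a_k\ge a_{k-1}+p/2-\delta$. Summing over $k$,
\begin{equation}
 1\ge a_s\ge\frac{(s+2)p}2-s\delta.
 \label{eq:sum}
\end{equation}
The right side equals $1+(s+2)L^{-c}/2-s\delta>1$, a contradiction.
\end{proof}

\subsection{The two thresholds}
\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Take $s=\lfloor2/\epsilon\rfloor-1\ge1$. Then $s+2>2/\epsilon$, so
$\epsilon-2/(s+2)$ is a positive constant, and Theorem~\ref{thm:hybrid} applies
with $c=1$.

For the converse, polynomial-size circuits for satisfiability find a witness of
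a satisfiable $H$ by fixing one variable at a time. Output a circuit that
accepts only this witness. If $H$ is unsatisfiable, output $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Take $s=\lfloor(2/\gamma)\log L\rfloor$. Then $2^s\le L^{2/\gamma}$, and for
large $L$,
\[
 \frac\gamma{\log L}-\frac2{s+2}
 \ge\frac\gamma{\log L}-\frac\gamma{\log L+\gamma/2}\ge\frac1L.
\]
Theorem~\ref{thm:hybrid} applies with $c=\max\{1,2/\gamma\}$.
\end{proof}

\section{Sharpness and two variations}
\label{sec:sharp}
\begin{remark}[The threshold is exact for these gadgets]
Let $p=2/(s+2)$. Using ideal randomness, choose $j=s$ with probability $p$ and
each $j\in\{0,\ldots,s-1\}$ with probability $p/2$, and restrict
$t_1,\ldots,t_j$ to uniformly random values. On a gadget from experiment $k$,
this isolates with probability $2^{k-j}$ if $j\ge k$, and never if $j<k$. The
total is $p\,2^{k-s}+(p/2)\sum_{j=k}^{s-1}2^{k-j}=p$ for every $k$.
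\end{remark}

For $s=1$, Theorem~\ref{thm:hybrid} gives the DKMW threshold $2/3$. The
improvement to $3/5$ in~\cite[Proposition~3.11]{BD26a} also follows by switching
circuits. We keep the points-and-lines count used there.

\begin{proposition}[One or two witnesses]
For any constant $c\ge1$, a pruning transformation with success at least
$p=3/5+L^{-c}$ on inputs with one or two witnesses, for all large $L$, implies
$\NP\subseteq\Ppoly$.
\end{proposition}
\begin{proof}
Assume $\NP\not\subseteq\Ppoly$, and choose $\ell,L,\Y,\N$ and $\delta<L^{-c}/2$
as before. Conjoin $t_1\oplus t_2\oplus t_3=0$ to the gadget with three pairs.
When all six circuits are drawn from $\Y$, the witnesses correspond to the four
points $t$ of a plane. Each of its six lines is cut out by one equation
$t_i=b_i$, and each of its four points by two such equations.

Let $K$ be one of these ten sets, and let $B_K$ be the event that exactly one
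witness with $t\in K$ survives. Draw the one or two circuits $E_{i,1-b_i}$ from
$\N$ instead. Then only the witnesses with $t\in K$ remain, so $B_K$ has
probability at least $p$. These witnesses do not depend on the redrawn circuits.
Switching those circuits back one at a time, as in~\eqref{eq:switch}, shows that
$B_K$ has probability at least $p-2\delta$ when all six come from $\Y$. But if
$v$ witnesses survive, exactly $v+v(4-v)\le6$ of the ten events occur. Hence
$p-2\delta\le3/5$, a contradiction.
\end{proof}

The proof of Theorem~\ref{thm:hybrid} only needs an efficient way to decide
whether some point of $W$ survives. When the output consists of linear
equations, enumeration is unnecessary and $s$ may be polynomially large.

\begin{proposition}[Explicit affine outputs]
\label{prop:explicit}
Suppose a randomized nonuniform polynomial-size transformation outputs a list of
linear systems over $\F_2$, given by their coefficients, and retains the
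witnesses that satisfy at least one system. If exactly one witness is retained
with probability $\Omega(n^{-\alpha})$ on all affine inputs with $n$ variables,
for a fixed $\alpha<1$ and all large $n$, then $\NP\subseteq\Ppoly$.
\end{proposition}
\begin{proof}
Choose an integer $m\ge1$ with $m/(m+1)>\alpha$. Repeat the proof of
Theorem~\ref{thm:hybrid} with $s=(\ell+1)^m$, $L=\ell^{m+2}$, and $D$ the
retained set. The gadgets have $n=(\ell+1)^{m+1}$ variables, so for large $\ell$
we may take $p=2/s$. The set $W$ is affine. Give $A$ an origin and a basis for
it, and let $A$ decide by Gaussian elimination whether any listed system has a
solution in $W$. Then $A$ has polynomial size. Choosing $r$ so that also
$\delta\le1/s^2$ turns~\eqref{eq:sum} into $1\ge1+1/s$.
\end{proof}

\section{Relation to regional counting, DKMW, and minimax arguments}
\label{sec:related}
The closest work is~\cite{BD26a}, whose theorems we reprove. We take two ideas
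from it: tag bits keep solutions distinct when source witnesses coincide, and a
tester can list part of the solution set without a witness for the circuit under
test. Inequality~\eqref{eq:open} is the halving step in its affine-flag
bound~\cite[Lemma~3.12]{BD26a}. A single pair of our gadget is a tagged form of
the two-circuit comparison of DKMW~\cite{DKMW13}. Lemma~\ref{lem:unique} is the
standard consequence of~\cite{VV86} used in both papers.

The difference lies in how many unsatisfiable circuits may be present at once.
The pools of~\cite{BD26a} contain at most one, so each affine region to be tested
needs its own pool member. That proof therefore builds a weighted family of
subspaces of every dimension, and a sparse random subfamily for the logarithmic
theorem. It then fixes a list of seeds, averages over the designated member, and
applies a domination argument in the style of Ko~\cite{Ko83}. With
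indistinguishable distributions, many circuits can be unsatisfiable together,
and $2s$ circuits serve for all dimensions up to $s$. Lemma~\ref{lem:hard} takes
over the work of the seed list and of domination, and the sum~\eqref{eq:sum}
replaces the region families and their count. The gadget's size is nearly linear
in $s$, which is why Theorem~\ref{thm:log} holds for every $\gamma>0$.

A sequel~\cite{BD26b} applies pools and domination to explicit affine outputs,
using root listing over finite fields to keep the number of variables small. It
proves Proposition~\ref{prop:explicit} for one system, and for $n^\beta$ systems
when $\alpha+\beta<1$. The argument above needs no such condition. A companion
report on cryptographic reductions, mentioned in~\cite{BD26a}, was not available
to us, and we have not compared our method with it.

The general tools are not new. Deriving hard distributions from the minimax
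theorem goes back to Yao~\cite{Yao77}, and the sampling argument in
Lemma~\ref{lem:hard} follows Lipton and Young~\cite{LY94}.
Drucker~\cite{Dru15} used minimax in a related way against procedures that
compress many instances into one. Hybrid arguments come from
cryptography~\cite{GM84}. What we add is the product gadget and the observation
that, along its hybrids, the probability of a satisfiable output increases by
almost $p/2$ at every step.

\begin{thebibliography}{99}
\bibitem{BD26a}
S.~Ben Daniel. Constant-probability witness isolation implies
$\NP\subseteq\Ppoly$. arXiv:2609.29302, 2026.

\bibitem{BD26b}
S.~Ben Daniel. Near-inverse-linear barriers for explicit affine witness
isolation. arXiv:2610.11432, 2026.

\bibitem{DKMW13}
H.~Dell, V.~Kabanets, D.~van Melkebeek, and O.~Watanabe. Is Valiant--Vazirani's
isolation probability improvable? \emph{Computational Complexity},
22(2):345--383, 2013.

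\bibitem{Dru15}
A.~Drucker. New limits to classical and quantum instance compression.
\emph{SIAM Journal on Computing}, 44(5):1443--1479, 2015.

\bibitem{GM84}
S.~Goldwasser and S.~Micali. Probabilistic encryption. \emph{Journal of
Computer and System Sciences}, 28(2):270--299, 1984.

\bibitem{Hoe63}
W.~Hoeffding. Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem{Ko83}
K.-I. Ko. On self-reducibility and weak P-selectivity. \emph{Journal of Computer
and System Sciences}, 26(2):209--221, 1983.

\bibitem{LY94}
R.~J. Lipton and N.~E. Young. Simple strategies for large zero-sum games with
applications to complexity theory. In \emph{Proc.\ 26th STOC}, pages 734--740,
1994. arXiv:cs/0205035.

\bibitem{VV86}
L.~G. Valiant and V.~V. Vazirani. NP is as easy as detecting unique solutions.
\emph{Theoretical Computer Science}, 47:85--93, 1986.

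\bibitem{vN28}
J.~von Neumann. Zur Theorie der Gesellschaftsspiele. \emph{Mathematische
Annalen}, 100:295--320, 1928.

\bibitem{Yao77}
A.~C. Yao. Probabilistic computations: Toward a unified measure of complexity.
In \emph{Proc.\ 18th FOCS}, pages 222--227, 1977.
\end{thebibliography}
\end{document}
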